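# CAN THE MINIMA BEFORE A CRASH FORM A GEOMETRIC SERIES?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in rational-bubble models with non-singular volatility no crash is the accumulation point of a geometric series of major price minima, whatever the crash hazard rate. For Hölder continuous volatility, not even a hazard rate chosen with hindsight can put six minima in exact geometric progression, and the number six is optimal. For constant volatility we also find the exact order of the probability of an approximate progression of any length.

&nbsp;

If a crash is a critical point with log-periodic corrections [1], its date $t_c$ should be legible on the chart. The price should dip at dates

$$t_n=t_c-w\lambda^n,\qquad w>0,\quad 0<\lambda<1, \tag{1}$$

so that the lags $\ell_n=t_n-t_{n-1}$ have a constant ratio. Laloux, Potters, Cont, Aguilar and Bouchaud [2] tested this on the S&P 500 up to the October 1997 correction. They found five minima, with lags of 403, 182, 97 and 44 days, but no sixth, and concluded that this event did not appear to be an accumulation point. Their analysis dealt with one episode and was later contested as an inspection by eye [3]. Subsequent work has mostly relied on fits and simulations of particular models [4].

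The scenario has meanwhile acquired a theory, due to Johansen, Ledoit and Sornette (JLS) [5,6]. A crash of relative size $\kappa$ occurs with hazard rate $h_t$, and investors are compensated by a drift $\kappa h_t$. Since $h_t\ge0$, the expected price cannot fall before the crash [7], and Brée and Joseph [8] objected that many published fits do fall. Part of the answer given in [6] is that noise still allows transient declines. But can declines that are supplied by the noise keep the schedule (1)? We prove that they cannot. The observation of [2] thus becomes a theorem, valid for every hazard rate and every candidate $t_c$.

We know of no earlier theorem on this question. The closest mathematical result is that of Benjamini and Kozma [9], who showed that the trace of Brownian motion in space contains arithmetic progressions of five terms but not of six. Other dimensions and configurations are treated in [10], and patterns in fractal percolation in [11]. We borrow from this literature the counting of first and second moments. Our problem differs in that it concerns dates, and the bounds must hold for all trends at once. Record times of Brownian motion with one fixed trend appear in [12].

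We write the log-price before the crash as

$$X_t=\int_0^t\sigma_u\,dW_u+f_t . \tag{2}$$

Here $W$ is a Brownian motion for a filtration $(\mathcal F_t)$ satisfying the usual conditions. The volatility $\sigma>0$ is progressively measurable and locally square integrable, and the trend $f$ is continuous. We continue (2) past the crash without the jump, so that any pattern seen before the crash is a pattern of $X$. We shall only need to limit how fast the trend *falls*:

$$f_t-f_s\ge -K(t-s)^\alpha\qquad\text{for } s<t. \tag{3}$$

In the JLS model $f_t=X_0+\kappa\int_0^t h_u\,du-\frac12\int_0^t\sigma_u^2\,du$. Hence (3) holds for every $\alpha\le 1$ on any bounded interval where $\sigma$ is bounded, with $K$ independent of $h$. By *the minimum* of $X$ on an interval we mean the last date at which $X$ takes its lowest value there.

Local minima of a noisy path are dense, so an approximate version of (1) means something only if each minimum dominates a neighbourhood at least as wide as the tolerance. Fix $\lambda,\eta,\rho$ with $0<\eta\le\rho\le\frac12$, $\eta\le\lambda/2$ and $(1+\eta)\lambda<1$. A *chain* is a finite or infinite sequence $t_0<t_1<\cdots$ such that, for $n\ge2$,

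$$\lambda\le \frac{\ell_n}{\ell_{n-1}}\le(1+\eta)\lambda,\qquad t_n\text{ is the minimum of }X\text{ on }[t_n-\rho\ell_n,\;t_n+\eta\ell_n].$$

Put $a_n=t_n+(1-\rho)(1+\eta)\lambda\ell_n$. We call a random pair $(t_{n-1},t_n)$ *known in time* if $a_n$ is a stopping time and the pair is $\mathcal F_{a_n}$-measurable.

**Theorem 1.** *Let $f$ be adapted.*

*(i) Suppose that $\sigma$ is constant and $f$ is nondecreasing. A pair known in time extends to a chain with $n$ further terms with probability at most $p^n$, where*

$$p=\frac2\pi\arcsin\sqrt{\varphi},\qquad \varphi=\frac{\eta}{\rho(1+\eta)}<1 .$$

*(ii) In general, the following holds almost surely. If $t_c$ is the limit of an infinite chain, then on every interval $(t_c-\varepsilon,t_c)$ either $\log\sigma$ is unbounded, or (3) with $\alpha=\frac12$ fails for every $K$.*

*Proof.* Let $(t_{n-1},t_n)$ be known in time. A successor must lie in the window
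$$I=[t_n+\lambda\ell_n,\;t_n+(1+\eta)\lambda\ell_n].$$
There is at most one. Indeed, two successors $t<t'$ would satisfy
$$t'-t\le\eta\lambda\ell_n\le\min\{\eta(t-t_n),\,\rho(t'-t_n)\},$$
which gives both $X_t<X_{t'}$ and $X_{t'}\le X_t$. The successor is recognized from the path by the date $t_{n+1}+\eta\ell_{n+1}$, which is at most $a_{n+1}$ because $\eta\le\lambda/2$ and $\rho\le\frac12$. So the next pair is again known in time, with $a_{n+1}=\infty$ if there is no successor. It suffices to bound the probability of one step given $\mathcal F_{a_n}$.

Let $v=\rho(1+\eta)\lambda\ell_n$. The window $I$ is the final fraction $\varphi$ of the interval $[a_n,a_n+v]$. A successor $t$ satisfies $t-\rho(t-t_n)\le a_n$, and therefore

$$X_t\le X_s\qquad\text{for all }s\in[a_n,t]. \tag{4}$$

In case (i), the same inequalities then hold for $W$. Thus $W$ attains its lowest value over $[a_n,a_n+v]$ inside $I$. By the strong Markov property and Lévy's arcsine law, this has conditional probability $p$. This proves (i).

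For (ii), assume first that, for a constant $L$, we have $1/L\le\sigma\le L$ and $f_t-f_s\ge-L\sqrt{t-s}$ everywhere. By the Dambis–Dubins–Schwarz theorem,
$$\int_{a_n}^{a_n+s}\sigma\,dW=\beta_{V(s)},\qquad s/L^2\le V(s)\le L^2s,$$
where $\beta$ is a Brownian motion independent of $\mathcal F_{a_n}$. If $\beta>L\sqrt v$ throughout $[(1-\varphi)v/L^2,\,L^2v]$, then $X>X_{a_n}$ on $I$, and (4) rules out a successor. By scaling, this event has a positive probability that depends only on $L$ and $\varphi$. Hence a pair known in time almost surely starts no infinite chain.

Countably many starting pairs suffice. In any infinite chain, $t_2$ and $t_3$ are the minima of $X$ on two intervals with rational endpoints, both ending before a rational date $q\le a_3$. For fixed intervals and fixed $q$, these minima are $\mathcal F_q$-measurable, so they are known in time on the event $\{q\le a_3\}\in\mathcal F_q$. There is therefore no infinite chain at all.

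Finally, fix a rational $q$ and an integer $L$. Let $\tau$ be the infimum of the $t>q$ for which the assumed bounds fail on $[q,t]$, the bound on $\sigma$ being understood almost everywhere. Before $q$ and after $\tau$, hold $f$ constant and set $\sigma=1$. The modified process has no infinite chain, and it has the increments of $X$ on $[q,\tau]$. A limit point contradicting (ii) would satisfy $q<t_c\le\tau$ for some $q$ and $L$, which is impossible. ∎

Call an infinite sequence a *geometric series of major minima* if $\ell_{n+1}/\ell_n$ tends to a limit in $(0,1)$ and, for some $\rho'>0$, each $t_n$ is the minimum on $[t_n-\rho'\ell_n,t_n+\rho'\ell_n]$. Its tail is a chain for suitable rational $\lambda,\eta,\rho$. So *no JLS model with locally bounded $\log\sigma$ produces such a series*, however its hazard rate oscillates, diverges or reacts to past prices.

The three ratios observed in [2] lie in $[0.45,0.54]$, which corresponds to $\lambda=0.45$ and $\eta=\frac15$. If a dip must be the lowest price over the last third of the preceding lag, then $p=\frac12$. The Itô term $-\sigma^2t/2$ adds at most $\sigma\sqrt v/4$ to the one-step bound, by Pinsker's inequality. This is less than $0.01$ for a lag of 44 days and a daily volatility of 1%. At this constant volatility, no hazard rate could have given appreciably better than even odds of a sixth such dip before the crash.

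For the usual fitting formula the theorem yields a complete classification.

**Corollary.** *Let $\sigma$ be constant, let $B_1,\omega>0$ and $0<m<1$, and set*
$$f_t=(t_c-t)^m\big[-B_1+B_2\cos(\omega\log(t_c-t)-\psi)\big]$$
*for $t<t_c$, with $f=0$ afterwards. A geometric series of major minima exists almost surely if*
$$m<\tfrac12\quad\text{and}\quad |B_2|\sqrt{m^2+\omega^2}>mB_1,$$
*and almost surely does not exist otherwise.*

*Proof.* If the second inequality fails, $f$ is nondecreasing. If $m\ge\frac12$, it is Hölder continuous of order $\frac12$. Theorem 1 applies in both cases.

If both inequalities hold, $f'$ changes sign and $f$ has a strict local minimum at some $t_c-s_0$. Put $\lambda_*=e^{-2\pi/\omega}$. Since $W$ is Hölder continuous of an order larger than $m$,
$$\lambda_*^{-nm}\big(X_{t_c-\lambda_*^ns}-X_{t_c}\big)\longrightarrow f_{t_c-s}$$
uniformly for $s$ near $s_0$. Minimizing over a small fixed neighbourhood of $s_0$ gives dates $t_c-\lambda_*^n(s_0+o(1))$, which form the required series. ∎

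The second inequality is exactly the violation of the condition $h\ge0$ found in [7]. The geometric series therefore appears only where the formula has lost its meaning as a rational bubble.

The volatility alternative in Theorem 1 cannot be removed. Take dates $t_n^*$ as in (1), with lags $\ell_n^*$ and a ratio strictly between $\lambda$ and $(1+\eta)\lambda$. Let a deterministic $\sigma$ put variance $4^{-n}$ in the burst $[t_n^*,t_n^*+\varepsilon\ell_n^*]$, and variance $16^{-n}$ in the gap before it. Let $f$ rise by $(3/4)^n$ during the time $\varepsilon\ell_n^*$ that follows the burst, and be constant elsewhere.

By the arcsine law, the noise is lower somewhere in the burst than anywhere in the preceding gap, except with probability $O(2^{-n})$. The rise exceeds the fluctuations in the next gap, also with summable exceptional probability. So, for all large $n$, the minimum between the end of the previous rise and $t_{n+1}^*$ lies in $[t_n^*,t_n^*+2\varepsilon\ell_n^*]$. For small $\varepsilon$ these minima form an infinite chain.

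A chart shows only a few dips, and they are selected after the fact. We therefore turn to finite series, and we give the scenario every advantage. The minima may be arbitrarily shallow and need not be consecutive, and the trend may be chosen after the whole noise path has been seen.

**Theorem 2.** *Let $\sigma$ be adapted, positive and locally Hölder continuous of some order $\gamma>0$. Almost surely, simultaneously for all $f$ that satisfy (3) locally with some $\alpha>\frac12$, the path $X$ has no six local minima of the form (1), $n=1,\dots,6$.*

*For $\sigma=1$, almost surely, in any time interval there is a nondecreasing, absolutely continuous $f$, of arbitrarily small total increase, for which $X$ has five such minima.*

*If $\lambda$ is fixed in advance, the numbers six and five become four and three.*

We shall deduce this from a quantitative statement. A *family of patterns* is a $C^1$ map $\Phi(\theta)=(t_1(\theta),\dots,t_k(\theta))$ from an open subset of $\mathbb R^d$, $d\le k$, to increasing sequences of positive dates. We require that the first parameter translate all the dates together, and that no $d\times d$ minor of the Jacobian vanish.

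The series (1) is such a family, with $d=3$. A vanishing minor would give a nonzero function $x\mapsto c_0+(c_1+c_2x)\lambda^x$ with three zeros. Its derivative would then have two zeros, which forces $c_1=c_2=0$ and so $c_0=0$. With $\lambda$ fixed, (1) is a family with $d=2$.

Fix a compact box $\Theta$ of parameters with nonempty interior, and $r>0$ such that $t_1$ and all the lags exceed $2r$ on $\Theta$. An *$r$-minimum* is a date $t$ that is the minimum of $X$ on $[t-r,t+r]$; see [13] for these dates in the Brownian case. We say that $X$ *fits within $\delta$* if, for some $\theta\in\Theta$, every $t_j(\theta)$ is within $\delta$ of an $r$-minimum. Below, $c$ and $C$ are positive constants independent of $\delta$, and $\asymp$ means equality up to such constants as $\delta\to0$.

**Theorem 3.** *Let $\sigma=1$, and fix $K\ge0$ and $\frac12<\alpha\le1$.*

*(a) The probability that $W+f$ fits within $\delta$ for some $K$-Lipschitz function $f$ is $\asymp\delta^{k-d}$.*

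*(b) The supremum, over adapted $f$ satisfying (3), of the probability that $W+f$ fits within $\delta$ is $\asymp\delta^{(k-d)/2}$.*

*(c) The probability that $W+f$ fits within $\delta$ for some function $f$ satisfying (3) is $\asymp\pi(\delta)$, where*
$$\pi(\delta)=\begin{cases}1,&k<2d,\\ 1/\log(1/\delta),&k=2d,\\ \delta^{k/2-d},&k>2d.\end{cases}$$

*The lower bounds are attained with $f=0$ in (a), and with nondecreasing, absolutely continuous $f$ in (b) and (c).*

| Trend | $k=4$ | $k=5$ | $k=6$ | $k\ge7$ |
|---|---|---|---|---|
| none, or bounded slope | $\delta$ | $\delta^2$ | $\delta^3$ | $\delta^{k-3}$ |
| best non-anticipating hazard rate | $\delta^{1/2}$ | $\delta$ | $\delta^{3/2}$ | $\delta^{(k-3)/2}$ |
| hazard rate chosen with hindsight | $1$ | $1$ | $1/\log(1/\delta)$ | $\delta^{(k-6)/2}$ |

*Table 1. Order of the probability that $k$ minima lie within $\delta$ of a geometric series, with $t_c$, $w$ and $\lambda$ all fitted.*

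The idea is that, whatever the trend, every minimum belongs to a thin set of dates determined by $W$ alone. To measure this set we need a boundary estimate of a classical kind, proved by the martingale method of Novikov [14].

**Lemma 1.** *Given $K\ge0$, $\alpha>\frac12$ and $T$, for all $x>0$ and $0<y\le T$,*
$$P(W_s\ge-x-Ks^\alpha\text{ for all }s\le y)\le Cx/\sqrt y .$$

*Proof.* Let $\tau$ be the first zero of $W_s+x+Ks^\alpha$, and let $q(y)=P(\tau>y)$. Optional stopping at $\tau\wedge y$ gives
$$E[W_y+x+Ky^\alpha;\ \tau>y]=x+K\alpha\int_0^ys^{\alpha-1}q(s)\,ds .$$
The left side is at least $E[W_y^+;\tau>y]$. Writing $W_s$ as an independent bridge plus $sW_y/y$ shows that $P(\tau>y\mid W_y)$ is a nondecreasing function of $W_y$. Two nondecreasing functions of one variable are positively correlated, so the left side is at least $q(y)\sqrt{y/2\pi}$. The bounded function $g(y)=\sqrt y\,q(y)$ thus satisfies
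$$g(y)\le\sqrt{2\pi}\Big(x+K\alpha\int_0^ys^{\alpha-3/2}g(s)\,ds\Big).$$
The kernel is integrable because $\alpha>\frac12$, and Gronwall's lemma gives $g\le Cx$. Replacing $x$ by $2x$ covers the non-strict inequality. ∎

We now localize. For upper bounds we cover $\Theta$ by finitely many small cubes, and for lower bounds we keep one small cube inside it. We may thus assume that $\Theta$ is a cube whose concentric double $\Theta'$ has two properties:

- Any $d$ of the dates $t_j$ form a bi-Lipschitz function of $\theta\in\Theta'$.
- Each $t_j(\Theta')$ lies in the interior of an interval $I_j=[u_j,v_j]$ of length less than $r$, and the intervals $[u_j-r,v_j+r]$ are disjoint subsets of $(0,\infty)$.

For any choice of $b_j\in[u_j-r,u_j)$, define the sets of *lows*

$$N_j=\{t\in[b_j,v_j]:\ W_s-W_t\ge-K(t-s)^\alpha\text{ for all }s\in[b_j,t]\}.$$

They are closed and independent. They are linked to minima by two facts.

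**(A)** Take $b_j=v_j-r$. If $f$ satisfies (3), every $r$-minimum $t\in I_j$ of $W+f$ belongs to $N_j$, because $W_s-W_t\ge f_t-f_s$ on $[t-r,t]$.

**(B)** Take $b_j=u_j-r$ and $K=0$ in the definition of $N_j$, and let $t\in N_j\cap I_j$. Let $f$ be constant on $[t-r,t]$, with a *push* $f_{t+y}-f_t=Ry^{1/3}$ for $0\le y\le r$. Then $t$ is an $r$-minimum of $W+f$ as soon as $R$ exceeds the finite number $\sup_{0<y\le r}y^{-1/3}|W_{t+y}-W_t|$.

For the cells $Q_i=[i\delta,(i+1)\delta]$ contained in $I_j$, let $G^j_i$ be the event that $N_j$ meets $Q_i$. Let $T^j_i$ be the first point of $N_j$ in $Q_i$, or $(i+1)\delta$ if there is none. These are stopping times for the Brownian motion $W_{b_j+\cdot}-W_{b_j}$, and they increase with $i$. Let $\mathcal G^j_i$ be the past of this motion at $T^j_i$. It contains $G^j_i$.

**Lemma 2.** *For $i\le i'$,*
$$P(G^j_i)\asymp\sqrt\delta,\qquad P(G^j_i\cap G^j_{i'})\le\frac{C\sqrt\delta}{\sqrt{1+i'-i}}, \tag{5}$$
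$$P(G^j_{i'}\mid\mathcal G^j_i)\ge\frac{2/\pi}{\sqrt{1+i'-i}}\quad\text{on }G^j_i. \tag{6}$$

*Proof.* Let $x=i'\delta$ and $b_j\le s_0<x$. On $G^j_{i'}$ we have
$$W_{x-y}-W_x\ge-\xi-Ky^\alpha\quad(0\le y\le x-s_0),\qquad \xi=\max_{t\in Q_{i'}}(W_x-W_t)+K\delta^\alpha .$$
The variable $\xi$ is independent of the reversed motion, and $E\xi\le C\sqrt\delta$. By Lemma 1 the displayed event has probability at most $C\sqrt{\delta/(x-s_0)}$. It involves only increments after $s_0$. Taking $s_0=b_j$ gives the first upper bound in (5). Taking $s_0=(i+1)\delta$ gives the second when $i'\ge i+2$, and otherwise the second follows from the first.

For the lower bounds, let $\tau\le i'\delta$ be a stopping time, and let $t$ be the minimum of $W$ on $[\tau,(i'+1)\delta]$. If $\tau\in N_j$ then $t\in N_j$, since for $s<\tau$
$$W_s-W_t\ge W_s-W_\tau\ge-K(t-s)^\alpha .$$
By the arcsine law, $t\in Q_{i'}$ with conditional probability at least $\frac2\pi\sqrt{\delta/((i'+1)\delta-\tau)}$. Take $\tau=b_j$ for (5). Take $\tau=T^j_i$ for (6), the case $i'=i$ being trivial. ∎

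**Lemma 3.** *Let $H_\delta$ be the event that, for some $\theta\in\Theta$, every $t_j(\theta)$ is within $\delta$ of $N_j$. Then $P(H_\delta)\asymp\pi(\delta)$.*

*Proof.* Let $D$ be the set of $\mathbf i\in\mathbb Z^k$ such that $|\delta\mathbf i-\Phi(\theta)|_\infty\le2\delta$ for some $\theta\in\Theta$, and put
$$Z=\sum_{\mathbf i\in D}\prod_{j=1}^k\mathbf 1_{G^j_{i_j}} .$$
Define $D'$ and $Z'$ in the same way from $\Theta'$. Then $H_\delta\subset\{Z>0\}\subset H_{3\delta}$. The bi-Lipschitz property gives $|D|\asymp|D'|\asymp\delta^{-d}$. It also gives, for $\mathbf i,\mathbf i'\in D'$ and every set $J$ of $d$ indices,

$$1+|\mathbf i-\mathbf i'|_\infty\le C\Big(1+\max_{j\in J}|i_j-i'_j|\Big). \tag{7}$$

In particular, $d$ coordinates determine a point of $D'$ up to boundedly many choices.

Fix $\mathbf i\in D'$, and consider the $\mathbf i'\in D'$ with $2^n\le1+|\mathbf i-\mathbf i'|_\infty<2^{n+1}$. Group them according to the set $J$ of the $d$ indices at which $|i_j-i'_j|$ is smallest. By (7), $1+|i_j-i'_j|\ge c2^n$ for $j\notin J$. The sum of $\prod_j(1+|i_j-i'_j|)^{-1/2}$ over these $\mathbf i'$ is therefore at most
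$$C\,2^{-n(k-d)/2}\Big(\sum_{|l|<2^{n+1}}(1+|l|)^{-1/2}\Big)^d\le C\,2^{n(d-k/2)} .$$
By (5) and independence,

$$EZ\asymp\delta^{k/2-d},\qquad EZ^2\le EZ'^2\le C\delta^{k/2-d}\sum_{1\le 2^n\le C/\delta}2^{n(d-k/2)} . \tag{8}$$

The inequality $P(Z>0)\ge(EZ)^2/EZ^2$ gives all three lower bounds. The upper bound is trivial for $k<2d$, and follows from $P(Z>0)\le EZ$ for $k>2d$.

There remains the upper bound for $k=2d$, which is the case of six minima. We use Cairoli's maximal inequality, as is done for hitting probabilities of multiparameter processes [15]. Put
$$M_{\mathbf i}=E\big[Z'\,\big|\,\mathcal G^1_{i_1}\vee\dots\vee\mathcal G^k_{i_k}\big]=\sum_{\mathbf i'\in D'}\prod_jP\big(G^j_{i'_j}\,\big|\,\mathcal G^j_{i_j}\big).$$
The $k$ filtrations are independent, so Doob's $L^2$ inequality can be applied to one coordinate at a time. With (8), this gives

$$E\max_{\mathbf i}M_{\mathbf i}^2\le4^kEZ'^2\le C\log(1/\delta). \tag{9}$$

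Suppose that $Z>0$. Choose $\mathbf i\in D$ for which all the $G^j_{i_j}$ occur, and a corresponding $\theta\in\Theta$. Consider parameters $\theta'=\theta+(s,y)$, with $0<s<\varepsilon$ and $y\in\mathbb R^{d-1}$, $|y|\le\varepsilon s$. Since the first parameter is a translation, a small fixed $\varepsilon$ ensures that $\theta'\in\Theta'$ and
$$s/2\le t_j(\theta')-t_j(\theta)\le2s\qquad\text{for all }j .$$

Take $n\ge4$ with $2^{n+1}\delta<\varepsilon$, and let $s$ range over $[2^n\delta,2^{n+1}\delta]$. The points $\mathbf i'=\lfloor\Phi(\theta')/\delta\rfloor$ belong to $D'$ and satisfy $2^{n-2}\le i'_j-i_j\le2^{n+3}$ for all $j$. There are at least $c2^{nd}$ of them, because these $\theta'$ fill a volume $c(2^n\delta)^d$ and each $\mathbf i'$ comes from a set of diameter at most $C\delta$. By (6), each contributes at least $c2^{-nk/2}=c2^{-nd}$ to $M_{\mathbf i}$.

Each $\mathbf i'$ arises for boundedly many $n$, and the number of admissible $n$ is of order $\log(1/\delta)$. Hence $M_{\mathbf i}\ge c\log(1/\delta)$. Markov's inequality and (9) now give $P(Z>0)\le C/\log(1/\delta)$. ∎

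*Proof of Theorem 3.* Part (c) follows from Lemma 3. Use (A) for the upper bound, and (B) with $R$ chosen from the path for the lower bound.

For (b), note that distinct $r$-minima are more than $r$ apart, so each $I_j$ contains at most one, say $s_j$. When $f$ is adapted, $s_1,\dots,s_d$ are $\mathcal F_{v_d+r}$-measurable. If the path fits, they fix $\theta$ up to $C\delta$, and so confine each later $s_j$ to a bounded number of cells. By (A), $N_j$ must meet one of these cells. The sets $N_{d+1},\dots,N_k$ are independent of each other and of $\mathcal F_{v_d+r}$. So (5) bounds the probability by $C\delta^{(k-d)/2}$, uniformly in $f$.

For the lower bound take $N_j$ as in (B). Choose nondegenerate closed intervals $J_1,\dots,J_d$ whose product lies in the image of $\Theta$ under $(t_1,\dots,t_d)$. For $j\le d$, let $s_j$ be the first point of $N_j$ in $J_j$. It exists with probability at least $c$. These dates determine a parameter $\theta$. For $j>d$, let $s_j$ be the first point of $N_j$ within $\delta$ of $t_j(\theta)$. By (5), it exists with conditional probability at least $c\sqrt\delta$.

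Start a push at each of the stopping times $s_j$, and keep $f$ constant otherwise. For a large deterministic $R$, the strong Markov property and (B) make each $s_j$ an $r$-minimum with conditional probability at least $\frac12$. Multiplying these bounds proves (b). The total increase of this $f$ is at most $kRr^{1/3}$, so the accumulated hazard stays bounded as $\delta\to0$.

For (a), suppose that $Q_i$ contains an $r$-minimum of $W+f$ for some $K$-Lipschitz $f$. Let $\xi$ be $K\delta$ plus the oscillation of $W$ on $Q_i$. Then both $W_{i\delta-y}-W_{i\delta}$ and $W_{(i+1)\delta+y}-W_{(i+1)\delta}$ are at least $-\xi-Ky$ for $y\le r/2$. These two motions and $\xi$ are independent, so Lemma 1 bounds the probability by $CE\xi^2\le C\delta$. The bounding events are independent for different $I_j$, and summing over $D$ gives $C\delta^{k-d}$.

When $f=0$, the $r$-minima form a stationary point process on $[r,\infty)$. Its intensity $\nu$ is finite because the points are separated. It is positive because the minimum on $[0,3r]$ falls in the middle third with positive probability. The dates $s_j$ are then independent, each with constant sub-probability density $\nu$ on $I_j$. The probability of a fit is $\nu^k$ times the volume of the $\delta$-neighbourhood of $\Phi(\Theta)$, which is $\asymp\delta^{k-d}$. ∎

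*Proof of Theorem 2.* We may assume $\gamma\le1$. We first recall a standard chaining estimate (compare [16]). Almost surely, for each $T$ there is a finite random $K'$ such that

$$\Big|\int_s^t\sigma\,dW-\sigma_t(W_t-W_s)\Big|\le K'(t-s)^{(1+\gamma)/2},\qquad 0\le s<t\le T. \tag{10}$$

To prove it, we may stop $\sigma$ and assume that its Hölder constant is at most a deterministic $L$. On a dyadic interval $[x,y]$ of length $2^{-n}$, the integral $\int_x^y(\sigma_u-\sigma_x)\,dW_u$ has quadratic variation at most $L^22^{-n(1+2\gamma)}$. Its modulus therefore exceeds $n2^{-n(1/2+\gamma)}$ with probability at most $2e^{-n^2/2L^2}$. Likewise $|W_y-W_x|$ exceeds $n2^{-n/2}$ with probability at most $2e^{-n^2/2}$. By Borel–Cantelli, both bounds hold up to a random factor for all dyadic intervals in $[0,T]$ with $n\ge1$.

For $t-s\le\frac12$, split $(s,t)$ into dyadic intervals, at most two of each length, and use $|\sigma_x-\sigma_t|\le L(t-s)^\gamma$ on each. The left side of (10) is then at most a random constant times $(t-s)^\gamma\sum_{2^{-n}\le t-s}n2^{-n/2}$. This proves (10), since its left side is bounded for larger $t-s$.

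Now let $t$ be a local minimum of $X$, for any admissible $f$. By (3), (10) and the positivity of $\sigma_t$, there are an integer $K$ and a rational $\alpha\in(\frac12,1]$ such that
$$W_s-W_t\ge-K(t-s)^\alpha\qquad\text{for all }s<t\text{ close to }t.$$
Six local minima of the form (1) would therefore make $H_\delta$ occur for every $\delta$, with $k=6$ and $d=3$, for some rational choice of $K,\alpha,r,\Theta,I_j,b_j$. By Lemma 3, each of these countably many events has probability zero.

For five minima, take $N_j$ as in (B) and $k=5$. The events $H_\delta$ decrease as $\delta\downarrow0$ and have probability at least $c$. By compactness, on their intersection there is an exact pattern with $t_j\in N_j$ for all $j$. Translation and Brownian scaling preserve the form (1), so any time interval contains infinitely many independent trials, and one of them succeeds almost surely. Apply a push with $R=1$, for an arbitrarily short time, after each of the five dates. Brownian increments are uniformly $o(y^{1/3})$, so all five become local minima. For fixed $\lambda$, the same arguments apply with $d=2$. ∎

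The minima before a crash thus cannot form an infinite geometric series of major dips in any rational bubble of the JLS type whose volatility stays away from zero and infinity. Our results concern the dates of minima, and they do not exclude that a log-periodic drift could be detected by other statistics. They assume that the noise has no jumps, and Table 1 gives orders of magnitude rather than numerical significance levels. Within these models, an accumulating series of dips requires a singular volatility. This supports the suggestion made in [2] that volatility is a better place to look for precursors.

&nbsp;
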